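\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tG}{\widetilde G}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\e}{\mathrm e}
\newcommand{\de}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\title{Gaussian limit laws for quadratic Weyl sums\\ over almost primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

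\begin{document}
\maketitle

\begin{abstract}
For random $x$, the normalised sum $N^{-1/2}\sum_{n\le N}\exp(2\pi i n^2x)$ has a limit law which is not Gaussian. We prove that sifting the range of summation restores the central limit theorem. Remove the multiples of a set $\mathcal P_N$ of primes of size $N^{o(1)}$. Then the normalised sum is asymptotically a complex Gaussian if and only if $\sum_{p\in\mathcal P_N}1/p\to\infty$, and in that case its partial sums have the finite-dimensional distributions of planar Brownian motion in the limit. The Gaussian limit holds for all rational parameters. We deduce this from a limit theorem for a general class of arithmetic weights, in which the limit is the sum of a theta process and an independent Brownian motion. The proof identifies the Ramanujan expansion of the weight with a martingale on a tower of congruence quotients of the metaplectic group.
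\end{abstract}

\section{Introduction}

Write $\e(z)=e^{2\pi iz}$. Given $\mathcal S\subseteq\mathbb N$ and real numbers $\alpha,\beta$, put
\begin{equation}\label{sum}
S_N^{\mathcal S}(x;\alpha,\beta)=\sum_{n\in\mathcal S,\ n\le N}\e\big((\tfrac12n^2+\beta n)x+\alpha n\big).
\end{equation}
Throughout the paper $x$ is the only random quantity. Its law $\lambda$ is an arbitrary absolutely continuous probability measure on $\R$.

When $\mathcal S=\mathbb N$, the terms of \eqref{sum} are too dependent to satisfy a central limit theorem. Jurkat and van Horne \cite{JvH} and Marklof \cite{M} found the limit law for $\alpha=\beta=0$. Its tail has order $R^{-4}$. For $(\alpha,\beta)\notin\Q^2$, Cellarosi and Marklof \cite{CM} showed that the partial sums converge to a process which has the covariance of Brownian motion, but dependent increments and tails of order $R^{-6}$. Cellarosi and Osman \cite{CO} treated all rational pairs, and found that the limit either has a tail of order $R^{-4}$ or is compactly supported. Heavy tails persist in several variables, see Griffin, Marklof and Osman \cite{GMO}. In each case the limit is the value of a theta function at a random point of a homogeneous space.

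In additive number theory, Weyl sums usually carry arithmetic weights, such as the indicator of a sifted set. We show that such weights can change the nature of the limit, and for a large class of them we determine it completely.

\begin{theorem}\label{thm-sieve}
Let $(\alpha,\beta)\in\Q^2$, with $\beta=b/r$ in lowest terms and $r\ge1$. Let $\mathcal P_N$ be a set of primes not exceeding $z_N$, where $\log z_N=o(\log N)$. Put
\[
\mathcal S_N=\{n\ge1:\ p\nmid rn+b\ \text{ for all }p\in\mathcal P_N\},\qquad
X_N(t)=\frac{S^{\mathcal S_N}_{tN}(x;\alpha,\beta)}{|\mathcal S_N\cap[1,N]|^{1/2}} .
\]
\begin{itemize}
\item[(i)] If $\sum_{p\in\mathcal P_N}1/p\to\infty$, then the finite-dimensional distributions of $X_N$ converge to those of a complex Brownian motion $B$ with $\E|B(t)|^2=t$. In particular, for every $R>0$,
\[
\lim_{N\to\infty}\lambda\{x:\ |X_N(1)|>R\}=e^{-R^2}.
\]
\item[(ii)] If $\alpha=\beta=0$ and $\sum_{p\in\mathcal P_N}1/p$ stays bounded, then every subsequential limit law of $X_N(1)$ has infinite fourth moment.
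\end{itemize}
\end{theorem}

\begin{ex}
Take $\beta=0$ and let $\mathcal P_N$ consist of all primes up to $z_N$. The Weyl sum over integers with no prime factor up to $z_N$ is asymptotically Gaussian whenever $z_N\to\infty$ and $z_N=N^{o(1)}$. By a diagonal argument, for each $\eta>0$ there is $\varepsilon>0$ such that, with $z_N=N^\varepsilon$, the law of $X_N(1)$ is eventually within $\eta$ of the Gaussian in the L\'evy--Prokhorov metric. The integers in this last sum have at most $1/\varepsilon$ prime factors.
\end{ex}

Thus both alternatives of the dichotomy in \cite{CO} are replaced, after sifting, by one universal law.

Theorem \ref{thm-sieve} is a special case of a result about general weights. Let $\omega(d)$ be the number of prime divisors of $d$. For squarefree $d$, the Ramanujan sum is
\[
c_d(n)=\prod_{p\mid d}\big(p\,\one_{p\mid n}-1\big).
\]
For periodic functions $u,u':\Z\to\C$, let $\langle u,u'\rangle$ be the mean value of $u\overline{u'}$, and let $\|u\|^2=\langle u,u\rangle$. The functions $\hat c_d=c_d/\sqrt{\varphi(d)}$ are orthonormal.

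\begin{defin}\label{def-regular}
Fix an even integer $q$. A sequence of weights $w_N:\Z\to\C$ is \emph{regular} if
\begin{equation}\label{expansion}
w_N=\sum_{d\le D_N}u_{N,d}\,\hat c_d,\qquad \log D_N=o(\log N),
\end{equation}
where $d$ runs over squarefree integers prime to $q$, each $u_{N,d}$ has period $q$, and there is a constant $A\ge1$ such that
\begin{equation}\label{regular}
\sum_{d:\ k\mid d}\|u_{N,d}\|^2\le\frac{A^{1+\omega(k)}}{k}\qquad\text{for all }k,N\ge1 .
\end{equation}
\end{defin}

Condition \eqref{regular} says that divisibility by $k$ affects the weight no more than its frequency $1/k$ suggests. In Section \ref{sec-prelim} we attach to every periodic $u$ and every $f\in L^2(0,\infty)$ a theta function $\Theta_{u,f}$. All of them are random variables on one probability space, and $\E|\Theta_{u,f}|^2=\|u\|^2\|f\|_2^2$. Our main result is the following.

\begin{theorem}\label{thm-main}
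Let $(w_N)$ be regular. Suppose that $u_{N,d}\to u_d$ for every $d$, and that
\[
\sum_d\|u_{N,d}\|^2\longrightarrow\sigma^2+\sum_d\|u_d\|^2,\qquad\sigma\ge0 .
\]
Then, in the sense of finite-dimensional distributions,
\begin{equation}\label{main-limit}
\frac1{\sqrt N}\sum_{1\le n\le tN}w_N(n)\,\e(n^2x)\ \longrightarrow\ \sum_d\Theta_{u_d\hat c_d,\,\one_{(0,t]}}+\sigma B(t),
\end{equation}
where $B$ is independent of the theta functions. If $q=2$ and some $u_d$ is non-zero, then the limit at $t=1$ has infinite fourth moment.
\end{theorem}

The two convergence hypotheses always hold along a subsequence, so the theorem describes every limit law of a regular sequence. The mass of the weight that stays at bounded moduli gives a theta process. The mass that escapes to large moduli gives Brownian motion. Both can be present at once.

\begin{cor}\label{cor-EK}
Let $h:\R\to\R$ be almost everywhere continuous and of polynomial growth, and let $\xi$ be a standard real Gaussian. Then
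\[
\frac1{\sqrt N}\sum_{n\le N}h\!\left(\frac{\omega(n)-\log\log N}{\sqrt{\log\log N}}\right)\e(n^2x)
\ \longrightarrow\ \E h(\xi)\,\Theta+\sqrt{\operatorname{Var}h(\xi)}\,B(1)
\]
in law. Here $\Theta=\Theta_{1,\one_{(0,1]}}$ is the limit of the unweighted sum, and $B(1)$ is independent of $\Theta$.
\end{cor}

\begin{ex}
The Weyl sum over the integers with $\omega(n)>\log\log N$, divided by $\sqrt N$, converges in law to $\frac12\Theta+\frac12B(1)$.
\end{ex}

\begin{remark}
We do not obtain a Gaussian limit for $z_N=N^\varepsilon$ with $\varepsilon$ fixed, and in particular not for sums over primes. The restriction to $N^{o(1)}$ arises because we pass from the homogeneous space to the Weyl sum by the method of moments. We also make no claim about tightness in path space.
\end{remark}

We filter by the largest prime factor, as Harper \cite{H} did for random multiplicative functions. Here the weights are deterministic, and the independent randomness at each prime is supplied by a congruence cover. Moment estimates and Gaussian laws for the number of sifted integers in a short interval, a different problem, are due to Montgomery and Vaughan \cite{MV} and to Gorodetsky, Mangerel and Rodgers \cite{GMR}. The paper is organised as follows.
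\begin{itemize}
\item Section \ref{sec-prelim} introduces the congruence quotients and the theta functions, and gives an equidistribution estimate with polynomial dependence on the level.
\item Section \ref{sec-avg} studies averaging at one prime. Its main result, Proposition \ref{prop-key}, shows that multiplying a weight by $c_p$ turns its theta function into a martingale difference.
\item Section \ref{sec-limit} proves moment bounds and a limit theorem for the resulting martingales.
\item Section \ref{sec-main} proves the results stated above.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

\subsection{The metaplectic group and its congruence quotients}

Let $G=\SL(2,\R)$. Its double cover $\tG$ consists of the pairs $(g,j)$, where $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ and $j$ is a holomorphic square root of $cz+d$ on the upper half-plane. The group law is $(g,j)(g',j')=(gg',\,j(g'z)j'(z))$. Put
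\[
n(x)=\left(\begin{pmatrix}1&x\\0&1\end{pmatrix},1\right),\qquad
a(y)=\left(\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},y^{-1/4}\right).
\]
A function on $\tG$ is \emph{genuine} if it is odd under the central element $(I,-1)$. Every function is the sum of a genuine function and a function on $G$.

Let $\theta(z)=\sum_{n\in\Z}\e(n^2z)$. For $\gamma\in\Gamma_1(4)$ we have
\[
J(\gamma,z):=\theta(\gamma z)/\theta(z)=\Big(\frac cd\Big)(cz+d)^{1/2},
\]
with the conventions of \cite{Sh} for the quadratic symbol. We regard $\Gamma_1(4)$ as a subgroup of $\tG$ through $\gamma\mapsto(\gamma,J(\gamma,\cdot))$. If $k\ge1$ and $4k\mid c$, comparison of the second components gives
\begin{equation}\label{conj}
a(k)\,\gamma\,a(k)^{-1}=\Big(I,\Big(\frac k{|d|}\Big)\Big)\gamma_k,\qquad
\gamma_k=\begin{pmatrix}a&kb\\c/k&d\end{pmatrix}\in\Gamma_1(4).
\end{equation}

A function $F$ on $\tG$ has \emph{level} $R$, where $4\mid R$, if it is left invariant under the principal congruence subgroup $\Gamma(R)$. Let $\mm(F)$ be its integral for the invariant probability measure on $\Gamma(R)\backslash\tG$. This does not depend on the choice of $R$. Functions of finite level are therefore random variables on the inverse limit of these quotients, and we write $\|F\|_m=\mm(|F|^m)^{1/m}$. Left translations by $a(k)^{\pm1}$ and by elements of $\Gamma_1(4)$ preserve the class of functions of finite level, and they preserve $\mm$.

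Let $\ell(g)$ be the length of the shortest non-zero vector of the lattice $\Z^2g$. It is bounded above. Gradients are taken with respect to a left invariant metric.

\subsection{Equidistribution of horocycles}

The next lemma is the thickening argument of Margulis (see \cite{KM}), with the level kept track of.

\begin{lemma}\label{lem-horo}
Let $\rho\in C_c^\infty(\R)$ and $K\ge1$. There are $c,C>0$, depending only on $K$, with the following property. If $\Phi$ is smooth of level $R$, with $|\Phi|\le H\ell^{-1}$ and $|\nabla\Phi|\le H\ell^{-K}$, then for $0<y\le1$,
\[
\int_\R\rho(x)\,\Phi(n(x)a(y))\de x=\mm(\Phi)\int_\R\rho+O_{\rho,K}(HR^Cy^c).
\]
\end{lemma}

\begin{proof}
We use uniform mixing: there is an absolute $c_0>0$ such that, for smooth $\Phi_1,\Phi_2$ of any level,
\begin{equation}\label{mixing}
\mm\big(\Phi_1(\,\cdot\,a(y))\,\Phi_2\big)=\mm(\Phi_1)\mm(\Phi_2)+O\big(y^{c_0}\|\Phi_1\|_{\rm Sob}\|\Phi_2\|_{\rm Sob}\big).
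\end{equation}
Here $\|\cdot\|_{\rm Sob}$ is an $L^2$ Sobolev norm of fixed order, and the implied constant is absolute. Indeed, every complementary series that occurs has Laplace eigenvalue at least $3/16$. For functions on $G$ this is Selberg's theorem \cite{Se}, and it holds for all genuine unitary representations of $\tG$ by their classification \cite{Ge}. The bound \eqref{mixing} then follows from \cite{CHH}.

For $t<1$, the inequality $\ell(n(x)a(y))<t$ requires that $hx$ be within $t\sqrt y$ of an integer for some $1\le h<t/\sqrt y$. Such $x$ have measure $O(t^2)$ in each unit interval. Also $\mm(\ell<t)\ll t^2$. Hence cutting $\Phi$ off where $\ell<t$ changes both sides by $O(Ht)$. What remains is bounded and Lipschitz, with norm $O(Ht^{-K-2})$.

Let $U$ be the $\eta$-neighbourhood of the identity in the lower triangular subgroup. For $b\in U$, the point $n(x)ba(y)$ is within $O(\eta)$ of $n(x)a(y)$. So we may average over $b\in U$ against a smooth bump, and mollify $\Phi$ at scale $\eta$, at a cost of $O(Ht^{-K-2}\eta)$. The result is the left side of \eqref{mixing}, where $\Phi_2$ is the periodisation of a bump in the variables $(x,b)$, normalised so that $\mm(\Phi_2)=\int\rho$. The product of the two Sobolev norms is at most $H(R/t\eta)^{O(1)}$. Take $\eta=t^{K+3}$ and let $t$ be a small power of $y$.
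\end{proof}

\subsection{Theta functions}

\begin{lemma}\label{lem-theta}
Let $u$ have period $Q$ and let $f\in C_c^\infty(0,\infty)$. There is a smooth genuine function $\Theta_{u,f}$ of level $4Q^2$, linear in $u$ and in $f$, such that
\begin{equation}\label{theta-horo}
\Theta_{u,f}(n(x)a(y))=y^{1/4}\sum_{n\ge1}u(n)f(n\sqrt y)\,\e(n^2x).
\end{equation}
It satisfies $|\Theta_{u,f}|\ll\|u\|\ell^{-1/2}$ and $|\nabla\Theta_{u,f}|\ll\|u\|\ell^{-O(1)}$, with constants depending on $Q$ and $f$. Moreover,
\begin{equation}\label{isometry}
\mm\big(\Theta_{u,f}\overline{\Theta_{u',f'}}\big)=\langle u,u'\rangle\int_0^\infty f\overline{f'},\qquad
\mm\big(\Theta_{u,f}\Theta_{u',f'}\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
For $\nu\in\{0,1\}$ let $\theta_u^\nu(z)=\sum_{n\in\Z}n^\nu u(n)\e(n^2z)$. By \cite[\S2]{Sh}, this is a modular form on $\Gamma(4Q^2)$ with automorphy factor $J^{2\nu+1}$, and it is cuspidal if $\nu=1$. Its lift
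\[
\Theta_u^\nu(g,j)=j(i)^{-2\nu-1}\theta_u^\nu(gi)
\]
is genuine of level $4Q^2$. It is $O(\ell^{-1/2})$, and its derivatives have moderate growth. By Fourier inversion in the variable $v^2$, there are Schwartz functions $\phi_\nu$ with
\[
f(v)=v^\nu e^{-2\pi v^2}\int_\R\phi_\nu(s)\,\e(sv^2)\de s\qquad(v\ge0).
\]
Define
\begin{equation}\label{theta-def}
\Theta_{u,f}(g)=\frac12\sum_{\nu=0,1}\int_\R\phi_\nu(s)\,\Theta_u^\nu(g\,n(s))\de s .
\end{equation}
At $g=n(x)a(y)$ the two integrals equal $y^{1/4}\sum_{n\ne0}\operatorname{sgn}(n)^\nu u(n)f(|n|\sqrt y)\e(n^2x)$, which gives \eqref{theta-horo}. The growth bounds follow from $\ell(gn(s))\ge\ell(g)/(1+|s|)$.

To get \eqref{isometry}, apply Lemma \ref{lem-horo} to the two products, with $\rho$ chosen so that $\sum_{k\in\Z}\rho(x+k)=1$. Evaluate the integrals by \eqref{theta-horo} and orthogonality, and let $y\to0$.
\end{proof}

By \eqref{isometry}, $\Theta_{u,f}$ does not depend on the period used for $u$, and it extends by continuity to all $f\in L^2(0,\infty)$. This defines the theta functions in Theorem \ref{thm-main}. The series in \eqref{main-limit} is orthogonal and converges in $L^2$.

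\section{Averaging at a prime}\label{sec-avg}

\subsection{Hecke operators}

Let $p$ be an odd prime. If $F$ has level $Rp^j$ with $p\nmid R$, let $E_pF$ be the average of $F(\gamma\,\cdot\,)$ over
\[
\gamma\in\Gamma(Rp^j)\backslash\Gamma(R)\cong\SL(2,\Z/p^j\Z).
\]
This does not depend on $R$ or $j$. It is the conditional expectation onto the functions of level prime to $p$. Put
\[
\tau_pF(g)=F(a(p^2)g).
\]
By \eqref{conj}, $\tau_p$ and $\tau_p^{-1}$ take functions of level $R$ to functions of level $Rp^2$. So for $p'\ne p$, the isometry $\tau_p$ maps the functions of level prime to $p'$ onto themselves, and hence commutes with $E_{p'}$. The operators $E_p$ commute with one another by the Chinese remainder theorem.

For $F$ of level $R$ prime to $p$, define $T_pF=E_p\tau_pF$. This again has level $R$.

\begin{lemma}\label{lem-genuine}
If $F$ is genuine and has level prime to $p$, then $\|T_pF\|_2\le p^{-1/2}\|F\|_2$.
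\end{lemma}

This is the unitarity bound for Hecke operators of half-integral weight. We need the exact constant, so we include a proof.

\begin{proof}
Let $R$ be the level, put $H(g)=F(a(p)g)$, and let $\chi$ be the Legendre symbol modulo $p$. If $\gamma\in\Gamma(R)$ and $p\mid c$, then $\gamma_p\in\Gamma(R)$. Since $d\equiv1\pmod4$, formula \eqref{conj} and quadratic reciprocity give
\[
H(\gamma g)=\chi(d)H(g).
\]
So the translates $H^\gamma=H(\gamma\,\cdot\,)$ are defined for $\gamma\in\Gamma(R)/\Gamma(Rp)=\SL(2,\mathbb F_p)$, and upper triangular matrices act on $H$ through $\chi(d)$. For $c\ne0$ in $\mathbb F_p$,
\[
v(c):=\begin{pmatrix}1&0\\c&1\end{pmatrix}
=\begin{pmatrix}1/c&1\\0&c\end{pmatrix}w\begin{pmatrix}1&1/c\\0&1\end{pmatrix},
\qquad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Hence $\mm(H^{v(c)}\overline H)=\chi(c)\,\mm(H^w\overline H)$. These numbers sum to zero over $c\neq0$, and therefore
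\[
\Big\|\frac1p\sum_{c\in\mathbb F_p}H^{v(c)}\Big\|_2^2=\frac1p\|F\|_2^2 .
\]
For an integer $c$, the matrix $v(pRc)$ lies in $\Gamma(R)$, and \eqref{conj} gives
\[
(\tau_pF)(v(pRc)g)=H^{v(Rc)}(a(p)g).
\]
The average of these translates of $\tau_pF$ over $0\le c<p$ thus has norm $p^{-1/2}\|F\|_2$. Applying $E_p$ to this average gives $T_pF$ and does not increase the norm.
\end{proof}

For a function $F$ on $G$ of level prime to $p$, the operator $T_p$ is the normalised Hecke operator of $\operatorname{diag}(p,p^{-1})$. The bound of Gelbart and Jacquet towards the Ramanujan conjecture \cite{GJ} (see also \cite{COU}) gives
\[
\|T_pF-\mm(F)\|_2\ll p^{-1/2}\|F\|_2,
\]
uniformly in the level. Genuine functions have mean zero, so by Lemma \ref{lem-genuine} this inequality holds for all functions on $\tG$ of level prime to $p$. Interpolating with the trivial bound on $L^\infty$, we obtain
\begin{equation}\label{gap}
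\|T_pF-\mm(F)\|_m\ll p^{-1/m}\|F\|_m\qquad(m\ge2).
\end{equation}

\subsection{The key identity}

For odd squarefree $d$ define
\[
\Delta_d=\prod_{p\mid d}(1-E_p)\tau_p .
\]
The factors commute, and each is an isometry followed by an orthogonal projection. Hence
\begin{equation}\label{Delta}
\|\Delta_dF\|_2\le\|F\|_2,\qquad E_p\Delta_dF=0\quad\text{for }p\mid d .
\end{equation}
Write $u^{(d)}(n)=u(dn)$.

\begin{prop}\label{prop-key}
Let $u$ have period $Q$, let $f\in C_c^\infty(0,\infty)$, and let $d$ be squarefree and prime to $2Q$. Then
\begin{equation}\label{key}
\Theta_{uc_d,f}=\sqrt d\ \Delta_d\,\Theta_{u^{(d)},f}.
\end{equation}
\end{prop}

\begin{proof}
We omit $f$ from the notation, and first let $d=p$ be prime. By \eqref{theta-horo}, the functions $\tau_p\Theta_{u^{(p)}}$ and $\sqrt p\,\Theta_{u\one_{p\Z}}$ agree at all points $n(x)a(y)$. Lemma \ref{lem-horo}, applied to the squared modulus of their difference, shows that they are equal.

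Since $\Theta_u$ has level prime to $p$, formula \eqref{isometry} now gives
\[
\mm\big(T_p\Theta_{u^{(p)}}\cdot\overline{\Theta_u}\big)
=\mm\big(\tau_p\Theta_{u^{(p)}}\cdot\overline{\Theta_u}\big)=p^{-1/2}\|\Theta_u\|_2^2 .
\]
On the other hand $\|u^{(p)}\|=\|u\|$, so Lemma \ref{lem-genuine} gives $\|T_p\Theta_{u^{(p)}}\|_2\le p^{-1/2}\|\Theta_u\|_2$. We have equality in the Cauchy--Schwarz inequality, and so $T_p\Theta_{u^{(p)}}=p^{-1/2}\Theta_u$. Therefore
\[
\sqrt p\,(\tau_p-T_p)\Theta_{u^{(p)}}=p\,\Theta_{u\one_{p\Z}}-\Theta_u=\Theta_{uc_p}.
\]
For general $d$, apply this with $uc_{d/p}$ in place of $u$. Since $c_{d/p}(pn)=c_{d/p}(n)$, the claim follows by induction on $\omega(d)$.
\end{proof}

\section{Limit theorems for martingales}\label{sec-limit}

From now on $d$ denotes a squarefree integer prime to $q$, and $p$ a prime not dividing $q$. Let $P(d)$ be the largest prime factor of $d$, with $P(1)=1$.

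Fix a constant $A'\ge1$ and a finite-dimensional complex vector space $\mathcal V$ of \emph{bounded} genuine functions of level $4q^2$. A finitely supported family $(F_d)$ in $\mathcal V$ is \emph{admissible} if
\[
\sum_{d:\ k\mid d}\|F_d\|_2^2\le\frac{(A')^{\omega(k)}}k\qquad\text{for all }k\ge1 .
\]
In this section implied constants may depend on $\mathcal V$ and $A'$. Put
\[
Z=\sum_d\Delta_dF_d,\qquad Z_{\le P}=\sum_{P(d)\le P}\Delta_dF_d .
\]
By \eqref{Delta} the terms are orthogonal and $\|Z\|_2\le1$. The sum of the terms with $P(d)=p$ is
\[
(\tau_p-T_p)V_p,\qquad\text{where}\quad V_p=\sum_{P(d)<p}\Delta_dF_{pd}.
\]
Let $\eta_p$ be its real part, and put $s_p^2=\mm(\eta_p^2)$. Then $(\eta_p)$ is a sequence of martingale differences for the filtration by the levels $4q^2\prod_{p'\le p}p'^2$. The conditional expectation at the step $p$ is $E_p$, and $\sum_ps_p^2\le1$.

Write $W=\Re V_p$. Then $\eta_p=(\tau_p-T_p)W$, and so
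\[
E_p\eta_p^2=T_p(W^2)-(T_pW)^2 .
\]
We apply \eqref{gap} to $W^2$, and to $W$, which has mean zero. For $m\ge4$ this gives
\begin{equation}\label{increments}
\|\eta_p\|_m\le2\|V_p\|_m,\qquad
\|E_p\eta_p^2-s_p^2\|_{m/2}\ll p^{-2/m}\|V_p\|_m^2 .
\end{equation}

\begin{prop}\label{prop-moments}
For every $m\ge4$ we have $\|Z\|_m\ll_m1$ and $\|V_p\|_m\ll_mp^{-1/2}$, uniformly over admissible families.
\end{prop}

\begin{proof}
Let $M$ be the supremum of $\|Z\|_m$ over admissible families supported on $d\le D$. It is finite, and we must bound it independently of $D$.

The family $\big((p/A')^{1/2}F_{pd}\big)_{P(d)<p}$ is again admissible. Hence
\[
\|V_p\|_m\le(A'/p)^{1/2}M .
\]
By the Burkholder--Rosenthal inequality \cite[Theorem 21.1]{B} and \eqref{increments},
\begin{align*}
\Big\|\sum_{p>P}\eta_p\Big\|_m
&\ll_m\Big\|\sum_{p>P}E_p\eta_p^2\Big\|_{m/2}^{1/2}+\Big(\sum_{p>P}\|\eta_p\|_m^m\Big)^{1/m}\\
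&\ll_m1+M\Big(\sum_{p>P}p^{-1-2/m}\Big)^{1/2}+M\Big(\sum_{p>P}p^{-m/2}\Big)^{1/m}\\
&\ll_m1+MP^{-1/m}.
\end{align*}
The same bound holds for the imaginary part, on replacing $F_d$ by $iF_d$. Also $Z_{\le P}$ is bounded by a constant depending only on $P$ and $\mathcal V$. Thus
\[
M\le O_{m,P}(1)+O_m(P^{-1/m})M .
\]
Choose $P$ so large that the last term is at most $M/2$.
\end{proof}

\begin{prop}\label{prop-clt}
Let $P\ge2$ and $s^2=\|\Re(Z-Z_{\le P})\|_2^2$. For real $t$, uniformly over admissible families,
\[
\mm\big(e^{it\Re Z}\big)=e^{-t^2s^2/2}\,\mm\big(e^{it\Re Z_{\le P}}\big)+O_t(P^{-1/2}).
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop-moments} and \eqref{increments} with $m=4$,
\[
\|\eta_p\|_3^3+\|E_p\eta_p^2-s_p^2\|_1+s_p^4\ll p^{-3/2}.
\]
Since $E_p\eta_p=0$, Taylor's formula gives $\|E_pe^{it\eta_p}-e^{-t^2s_p^2/2}\|_1\ll_tp^{-3/2}$. The function $Z_{\le p-1}$ has level prime to $p$, so
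\[
\mm\big(e^{it\Re Z_{\le p}}\big)=e^{-t^2s_p^2/2}\,\mm\big(e^{it\Re Z_{\le p-1}}\big)+O_t(p^{-3/2}).
\]
Iterate over $p>P$, and note that $\sum_{p>P}s_p^2=s^2$.
\end{proof}

\section{The main theorems}\label{sec-main}

\subsection{The limit law for regular weights}

\begin{proof}[Proof of \eqref{main-limit}]
For a function $f$ on $(0,\infty)$ of bounded support and bounded variation, put
\[
S_N(f)=\frac1{\sqrt N}\sum_{n\ge1}w_N(n)f(n/N)\,\e(n^2x),\qquad Y(f)=\sum_d\Theta_{u_d\hat c_d,f}.
\]
Complex step functions give all linear combinations of the partial sums. So it suffices to prove that
\begin{equation}\label{goal}
\int e^{i\Re S_N(f)}\de\lambda\ \longrightarrow\ e^{-\sigma^2\|f\|_2^2/4}\,\mm\big(e^{i\Re Y(f)}\big).
\end{equation}

\emph{Step 1: reductions.}
By approximation in total variation, we may assume that $\lambda$ has a density $\rho\in C_c^\infty(\R)$. Parseval's identity then gives
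\begin{equation}\label{parseval}
\int\Big|\sum_{n\ge1}a_n\e(n^2x)\Big|^2\de\lambda\ll\sum_{n\ge1}|a_n|^2 .
\end{equation}
The terms of \eqref{expansion} are orthogonal, and the product of any two has period at most $qD_N^2$. Hence
\begin{equation}\label{meansquare}
\frac1N\sum_{n\ge1}|w_N(n)f(n/N)|^2=\|f\|_2^2\sum_d\|u_{N,d}\|^2+O_f\big(D_N^{O(1)}/N\big).
\end{equation}
By \eqref{parseval}, \eqref{meansquare} and \eqref{isometry}, we may assume that $f\in C_c^\infty(0,\infty)$.

Let $P_N\to\infty$ so slowly that $\sum_{P(d)\le P_N}\|u_{N,d}-u_d\|^2\to0$. Fix a large $P_0$, and delete from $w_N$ the terms with $P_0<P(d)\le P_N$. Their total mass tends to $\sum_{P(d)>P_0}\|u_d\|^2$, which is small. The deletion preserves regularity and the value of $\sigma$. By the same three formulas, we may therefore assume that these terms vanish. In particular,
\begin{equation}\label{split}
u_d=0\ \text{ for }P(d)>P_0,\qquad \sum_{P(d)>P_N}\|u_{N,d}\|^2\to\sigma^2 .
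\end{equation}

\emph{Step 2: truncation in the cusp.}
Let $Z_N=\Theta_{w_N,f}$. By \eqref{theta-horo} and \eqref{key},
\[
S_N(f)=Z_N\big(n(x)a(N^{-2})\big),\qquad Z_N=\sum_d\Delta_dF_{N,d},\qquad
F_{N,d}=\Big(\frac d{\varphi(d)}\Big)^{1/2}\Theta_{u_{N,d}^{(d)},f}.
\]
Since $d/\varphi(d)=\sum_{j\mid d}1/\varphi(j)$, condition \eqref{regular} gives, for squarefree $k$,
\begin{equation}\label{adm}
\sum_{d:\ k\mid d}\frac d{\varphi(d)}\|u_{N,d}\|^2
\le\frac{A^{1+\omega(k)}}k\prod_{p\mid k}\frac p{p-1}\prod_{p\nmid k}\Big(1+\frac A{p(p-1)}\Big)
\ll_A\frac{(2A)^{\omega(k)}}k .
\end{equation}

Let $\varepsilon>0$. Choose a smooth compactly supported $\psi:\SL(2,\Z)\backslash G\to[0,1]$ such that $\|(1-\psi)\Theta_{u,f}\|_2\le\varepsilon\|u\|$ for all $u$ of period $q$. Put
\[
Z_N^\psi=\sum_d\Delta_d(\psi F_{N,d}).
\]
By orthogonality, \eqref{Delta} and \eqref{adm},
\begin{equation}\label{trunc}
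\|Z_N-Z_N^\psi\|_2\ll\varepsilon .
\end{equation}
The same holds if both sums are restricted to any set of indices $d$.

We next transfer \eqref{trunc} to the horocycle. Each $\Delta_dF$ is a signed sum of $2^{\omega(d)}$ averages of translates $F(a(d^2)\gamma\,\cdot\,)$ with $\gamma\in\Gamma_1(4)$. Also $\ell(a(d^2)\gamma g)\ge\ell(g)/d$. So $|Z_N-Z_N^\psi|^2$ is a sum of at most $D_N^2$ terms, each of which satisfies the hypotheses of Lemma \ref{lem-horo} with $R,H\ll D_N^{O(1)}$. As $D_N=N^{o(1)}$, it follows that
\begin{equation}\label{trunc-horo}
\limsup_{N\to\infty}\int\big|S_N(f)-Z_N^\psi(n(x)a(N^{-2}))\big|^2\de\lambda\ll\varepsilon^2 .
\end{equation}

\emph{Step 3: the limit on the homogeneous space.}
Let $\mathcal V$ be the space of functions $\psi\Theta_{u,f}$ with $u$ of period $q$. By \eqref{adm}, a fixed multiple of $(\psi F_{N,d})_d$ is admissible with $A'=2A$. By Step 1, the part of $Z_N^\psi$ with $P(d)\le P_N$ has a bounded number of terms. It converges uniformly to a bounded function $Y^\psi$, and $\|Y^\psi-Y(f)\|_2\ll\varepsilon$.

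Let $s_N$ be the $L^2$ norm of the real part of the sum of the remaining terms. By \eqref{isometry}, \eqref{split} and \eqref{trunc},
\[
s_N=\sigma\|f\|_2/\sqrt2+O(\varepsilon)+o(1).
\]
Consider any subsequence along which $s_N\to s$. Proposition \ref{prop-clt} with $P=P_N$ shows that
\begin{equation}\label{model-limit}
\Re Z_N^\psi\longrightarrow\Re Y^\psi+s\xi
\end{equation}
in law, where $\xi$ is an independent standard Gaussian. By Proposition \ref{prop-moments}, all moments converge as well. The limit is a bounded variable plus a Gaussian, so it is determined by its moments.

\emph{Step 4: the limit on the horocycle.}
For fixed $m$, expand $(\Re Z_N^\psi)^m$ into at most $D_N^m$ products. Each product has level at most $4q^2D_N^{2m}$, and it and its gradient are $O(D_N^{O(m)})$. Lemma \ref{lem-horo} gives
\[
\int\big(\Re Z_N^\psi(n(x)a(N^{-2}))\big)^m\de\lambda
=\mm\big((\Re Z_N^\psi)^m\big)+O\big(D_N^{O(m)}N^{-c}\big),
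\]
and the error tends to zero. By the method of moments, \eqref{model-limit} also holds when $Z_N^\psi$ is evaluated at the random point $n(x)a(N^{-2})$.

Together with \eqref{trunc-horo}, this shows that every limit point of the left side of \eqref{goal} is within $O(\varepsilon)$ of the right side. Since $\varepsilon$ is arbitrary, \eqref{goal} follows.
\end{proof}

\subsection{Heavy tails}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm-main}]
Let $q=2$ and $f=\one_{(0,1]}$, and suppose that the limit lies in $L^4$. Choose $P$ so that $w=\sum_{P(d)\le P}u_d\hat c_d$ is non-zero. Take the conditional expectation of the limit onto the functions of level $16\prod_{2<p\le P}p^2$. By \eqref{Delta} and \eqref{key}, the result is $\Theta_{w,f}$. So $\Theta_{w,f}\in L^4$.

The function $w$ is a linear combination of indicators $\one_{k\Z}$, and in particular it is even. By \eqref{theta-def}, $\Theta_{w,f}$ lies in the closed span of the right translates of $\Theta_w^0$. As $\theta_w^0$ is holomorphic, this span is an irreducible lowest weight representation of $\tG$. Its vectors of weight $1/2$ are the multiples of $\Theta_w^0$. The computation that gave \eqref{isometry} also gives
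\[
\mm\big(\Theta_{w,f}\overline{\Theta_w^0}\big)=2\|w\|^2\int_0^1e^{-2\pi v^2}\de v\ne0 .
\]
Projection onto weight $1/2$ is an average over a compact group, so it preserves $L^4$. Hence $\Theta_w^0\in L^4$.

A non-zero constant term at a cusp would make $|\Theta_w^0|^4$ grow like $y$ there, and this is not integrable against $y^{-2}\de x\de y$. So $\theta_w^0$ is a cusp form. But $\theta_w^0$ is a non-zero linear combination of the forms $\theta(k^2z)$. By Serre and Stark \cite[Theorems A and B]{SS}, no such combination is cuspidal. This is a contradiction.
\end{proof}

\subsection{Sifted sets}

\begin{proof}[Proof of Theorem \ref{thm-sieve}]
Substitute $m=rn+b$ and $x'=x/(2r^2)$. The phase in \eqref{sum} becomes
\[
m^2x'+\alpha(m-b)/r-b^2x' .
\]
We first ignore the common factor $\e(-b^2x')$.

Let $q$ be an even period of the function $\e(\alpha(m-b)/r)\one_{m\equiv b\ (r)}$, with $q=2$ if $\alpha=\beta=0$. We may pass to a subsequence along which the set of primes in $\mathcal P_N$ dividing $q$ is constant. Restrict the function to the integers not divisible by these primes. It remains non-zero because $(b,r)=1$. Normalise it to get $u$ with $\|u\|=1$.

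Let $\Pi$ be the product of the other primes of $\mathcal P_N$, let $V=\prod_{p\mid\Pi}(1-1/p)$, and put
\[
w=V^{-1/2}\,u\,\one_{(m,\Pi)=1},\qquad N'=rN .
\]
We use the fundamental lemma of the sieve \cite[Theorem 2.5]{HR} in the following form. When $z_N=N^{o(1)}$, each residue class modulo $q$ contains $(1+o(1))VN'/q$ integers $1\le m\le N'$ prime to $\Pi$. Therefore
\begin{equation}\label{FL}
\frac1{N'}\sum_{m\le N'}|w(m)|^2\to1 .
\end{equation}
Up to a factor $1+o(1)$ and a bounded number of terms, each of size $o(1)$, the variable $X_N(t)$ is $N'^{-1/2}\sum_{m\le tN'}w(m)\e(m^2x')$.

Since $1-\one_{p\mid m}=(1-\frac1p)\big(1-\frac{c_p(m)}{p-1}\big)$, we have
\[
w=\sum_{d\mid\Pi}\mu(d)\sqrt{\pi(d)}\;u\,\hat c_d,\qquad\pi(d)=\frac V{\varphi(d)} .
\]
Here $\pi$ is the law of a random divisor of $\Pi$ that contains each prime $p$ independently with probability $1/p$. Assume, as we may, that $z_N\ge2$. Let $D=\exp\sqrt{\log z_N\log N}$, and let $w'$ be the part of this expansion with $d\le D$. Then $w'$ is regular with $A=1$. By Markov's inequality,
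\[
\pi(d>D)\le\frac1{\log D}\sum_{p\le z_N}\frac{\log p}p\longrightarrow0 .
\]

If $(m,\Pi)=1$, then $c_d(m)=\mu(d)$ for all $d\mid\Pi$. So $w'=\pi(d\le D)\,w$ on the support of $w$. Expanding the square, and using \eqref{FL} and \eqref{meansquare}, we get
\[
\frac1{N'}\sum_{m\le N'}|w(m)-w'(m)|^2=1-2\pi(d\le D)+\pi(d\le D)+o(1)\longrightarrow0 .
\]
By \eqref{parseval} we may replace $w$ by $w'$.

In case (i) we have $V\to0$, so $\pi(d)\to0$ for each $d$. Theorem \ref{thm-main} applies with $u_d=0$ for all $d$ and $\sigma=1$, and the limit is $B$. This holds for every absolutely continuous $\lambda$. Hence the convergence holds jointly with $x$, and $B$ is independent of $x$. Since $B$ is invariant under rotations, the factor $\e(-b^2x')$ does not change the limit.

In case (ii) we have $q=2$ and $b=0$, and $\pi(1)=V$ is bounded below. Along any subsequence for which the coefficients converge, $u_1\ne0$. The last assertion of Theorem \ref{thm-main} applies.
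\end{proof}

\subsection{The number of prime factors}

\begin{proof}[Proof of Corollary \ref{cor-EK}]
Let $L=\log\log N$ and $z=N^{1/L}$, and put
\[
\xi_N(n)=\frac{\omega(n)-L}{\sqrt L},\qquad
\xi_N'(n)=\frac1{\sqrt L}\sum_{2<p\le z}\Big(\one_{p\mid n}-\frac1p\Big).
\]
For $n$ uniform in $[1,N]$, we have $\xi_N-\xi_N'\to0$ in probability, and all moments of both variables converge to those of $\xi$. This is the moment form of the Erd\H{o}s--Kac theorem, see \cite{GS}. So for any polynomial $h_0$, the mean square of $h(\xi_N)-h_0(\xi_N')$ over $[1,N]$ tends to $\E|h(\xi)-h_0(\xi)|^2$. This can be made arbitrarily small. By \eqref{parseval}, it suffices to treat $w_N=h_0(\xi_N')$.

This weight has an expansion \eqref{expansion} with $q=2$, constant coefficients, and $D_N=z^{\deg h_0}$. Over a full period the variables $\one_{p\mid n}$ are independent. Hence
\[
u_{N,1}\to\E h_0(\xi),\qquad\sum_d\|u_{N,d}\|^2\to\E|h_0(\xi)|^2 .
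\]
Let $k>1$ be a product of distinct odd primes up to $z$. The sum of the terms with $k\mid d$ is
\[
\prod_{p\mid k}\Big(\one_{p\mid n}-\frac1p\Big)\cdot\partial_kw_N ,
\]
where $\partial_k$ is the iterated difference in the variables $\one_{p\mid n}$ with $p\mid k$. Changing one of these variables moves $\xi_N'$ by $L^{-1/2}$. So $\partial_kw_N$ vanishes if $\omega(k)>\deg h_0$, and otherwise it has mean square $O(1/L)$. Therefore
\[
\sum_{d:\ k\mid d}\|u_{N,d}\|^2\ll\frac1{kL}.
\]
Thus $(w_N)$ is regular, $u_d=0$ for $d>1$, and $\sigma^2=\operatorname{Var}h_0(\xi)$. Theorem \ref{thm-main} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} D.~L. Burkholder, Distribution function inequalities for martingales, \emph{Ann. Probab.} 1 (1973), 19--42.

\bibitem{CM} F. Cellarosi and J. Marklof, Quadratic Weyl sums, automorphic functions and invariance principles, \emph{Proc. London Math. Soc.} 113 (2016), 775--828.

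\bibitem{CO} F. Cellarosi and T. Osman, Heavy tailed and compactly supported distributions of quadratic Weyl sums with rational parameters, arXiv:2210.09838.

\bibitem{COU} L. Clozel, H. Oh and E. Ullmo, Hecke operators and equidistribution of Hecke points, \emph{Invent. Math.} 144 (2001), 327--351.

\bibitem{CHH} M. Cowling, U. Haagerup and R. Howe, Almost $L^2$ matrix coefficients, \emph{J. Reine Angew. Math.} 387 (1988), 97--110.

\bibitem{Ge} S. Gelbart, \emph{Weil's Representation and the Spectrum of the Metaplectic Group}, Lecture Notes in Math. 530, Springer, 1976.

\bibitem{GJ} S. Gelbart and H. Jacquet, A relation between automorphic representations of GL(2) and GL(3), \emph{Ann. Sci. \'Ecole Norm. Sup.} 11 (1978), 471--542.

\bibitem{GMR} O. Gorodetsky, A. Mangerel and B. Rodgers, Squarefrees are Gaussian in short intervals, \emph{J. Reine Angew. Math.} 795 (2023), 1--44.

\bibitem{GS} A. Granville and K. Soundararajan, Sieving and the Erd\H{o}s--Kac theorem, in \emph{Equidistribution in Number Theory, an Introduction}, Springer, 2007, 15--27.

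\bibitem{GMO} J. Griffin, J. Marklof and T. Osman, Limit laws for Siegel theta sums, arXiv:2611.34514.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{H} A.~J. Harper, On the limit distributions of some sums of a random multiplicative function, \emph{J. Reine Angew. Math.} 678 (2013), 95--124.

\bibitem{JvH} W.~B. Jurkat and J.~W. van Horne, The proof of the central limit theorem for theta sums, \emph{Duke Math. J.} 48 (1981), 873--885.

\bibitem{KM} D. Kleinbock and G.~A. Margulis, Bounded orbits of nonquasiunipotent flows on homogeneous spaces, \emph{Amer. Math. Soc. Transl.} 171 (1996), 141--172.

\bibitem{M} J. Marklof, Limit theorems for theta sums, \emph{Duke Math. J.} 97 (1999), 127--153.

\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan, On the distribution of reduced residues, \emph{Ann. of Math.} 123 (1986), 311--333.

\bibitem{Se} A. Selberg, On the estimation of Fourier coefficients of modular forms, \emph{Proc. Sympos. Pure Math.} 8 (1965), 1--15.

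\bibitem{SS} J.-P. Serre and H.~M. Stark, Modular forms of weight $1/2$, in \emph{Modular Functions of One Variable VI}, Lecture Notes in Math. 627, Springer, 1977, 27--67.

\bibitem{Sh} G. Shimura, On modular forms of half integral weight, \emph{Ann. of Math.} 97 (1973), 440--481.

\end{thebibliography}
\end{document}
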